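\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{When is the motion of a rigid body in an incompressible perfect fluid analytic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body moves in an incompressible perfect fluid inside a bounded domain of $\R^3$. The boundaries are smooth and the initial velocity is of class $C^{1,\nu}$. Glass, Sueur and Takahashi proved that the motion is analytic in time when the boundaries are analytic. We determine how much of this hypothesis is needed. The motion is analytic as long as the support of the vorticity avoids the points where the boundary is not analytic. Conversely, a generic smooth vorticity whose support touches the boundary at a single such point makes the motion of the body non-analytic. Hence the motion of the body is analytic for all data if and only if both boundaries are analytic. The same holds for the trajectory of any one interior fluid particle, with or without a body.
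\end{abstract}

\section{Introduction}

This paper identifies the role of the boundaries in the time analyticity of the motion of a rigid body in a three-dimensional perfect fluid. The answer is already new when there is no body, and we begin with that case. Throughout, all boundaries are of class $C^\infty$, $\lambda\geq0$ is an integer and $\nu\in(0,1)$.

\subsection{Analyticity of the trajectories of a fluid alone}

Let $\Omega\subset\R^3$ be a bounded domain, with outward unit normal $n$. Consider the Euler equations
\begin{equation}\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0
\end{equation}
in $\Omega$, with $u\cdot n=0$ on $\partial\Omega$ and initial velocity $u_0\in C^{\lambda+1,\nu}$. We write $\omega=\curl u$ for the vorticity. The flow $X$ is defined by $\partial_tX=u(t,X)$ and $X(0,a)=a$.

When $\partial\Omega$ is analytic, $X$ is analytic in time \cite[Theorem 3]{GST}. A particle starting on the boundary slides along it, so some hypothesis on $\partial\Omega$ is clearly needed for such particles. An interior particle never meets the boundary. It turns out that its trajectory detects the regularity of the whole boundary all the same.

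\begin{Theorem}\label{T:fluid}
Let $b\in\Omega$.
\begin{enumerate}
\item[(i)] If $\omega_0$ vanishes near $\partial\Omega$, then $t\mapsto X(t,b)$ is analytic as long as the classical solution exists.
\item[(ii)] The map $t\mapsto X(t,b)$ is analytic near $t=0$ for every $C^\infty$ initial velocity if and only if $\partial\Omega$ is analytic.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Without boundary, the smoothness of the trajectories is due to Chemin \cite{Chemin}, and their analyticity to Serfati \cite{Serfati} and Gamblin \cite{Gamblin}; see also \cite{Shnirelman,FZ,CVW}. In a smooth bounded domain, Kato \cite{Kato} proved that they are $C^\infty$. Besse and Frisch \cite{BF} gave a constructive proof of the result of \cite{GST} quoted above. Hernandez \cite{Hernandez} found non-analytic trajectories for the compressible Euler and Vlasov--Poisson equations.
\end{Remark}

\begin{Remark}
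Khesin, Misio\l ek and Shnirelman \cite[Problem 12]{KMS} ask how the analyticity of the trajectories depends on that of the boundary. Theorem \ref{T:fluid} answers this for smooth domains of $\R^3$. It contrasts with Nadirashvili's theorem on the streamlines of steady planar flows \cite{Nadirashvili}, in which the boundary plays no role. The abstract of the preprint \cite{Sob} announces time analyticity in domains of Sobolev regularity. By (ii), such a statement cannot hold for all data.
\end{Remark}

\subsection{Analyticity of the motion of an immersed rigid body}

Now let $\So_0\subset\Omega$ be the closure of a smooth domain, such that $\F_0=\Omega\setminus\So_0$ is connected. At time $t$ the body occupies $\So(t)=\tau(t)\So_0$, where
\[
\tau(t)x=x_B(t)+Q(t)(x-x_0),\qquad x_B'=\ell,\qquad Q'=r\wedge Q,\qquad \tau(0)=\Id .
\]
Here $x_B$ is the center of mass, and $v(t,x)=\ell+r\wedge(x-x_B)$ is the velocity of the body. Its mass is $m>0$ and its matrix of inertia is $\mathcal J=Q\mathcal J_0Q^T$, with $\mathcal J_0$ positive definite. Equations \eqref{euler} hold in $\F(t)=\Omega\setminus\So(t)$ and, with $n$ pointing out of the fluid,
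\begin{gather}
u\cdot n=0\ \text{ on }\partial\Omega,\qquad u\cdot n=v\cdot n\ \text{ on }\partial\So(t),\label{bc}\\
m\ell'=\int_{\partial\So(t)}pn,\qquad(\mathcal Jr)'=\int_{\partial\So(t)}(x-x_B)\wedge pn.\label{newton}
\end{gather}
We put $\bv=(\ell,r)$. A datum $z=(\bv_0,u_0)\in\R^6\times C^{\lambda+1,\nu}(\F_0)$ is \emph{admissible} if $\div u_0=0$ and \eqref{bc} holds at $t=0$. We rely on the following result on the Cauchy problem.

\begin{Theorem}[{\cite[Theorem 4 and Proposition 1]{GST}}]\label{T:cauchy}
There is $C_*>0$, depending on $\lambda$, $\nu$, the domain and the body, such that each admissible datum of norm less than $R$ gives a unique solution of \eqref{euler}--\eqref{newton} for $|t|\leq C_*/R$, without collision. The functions $\bv$ and $u$ are $C^1$, and $u(t)$ is bounded in $C^{\lambda+1,\nu}(\F(t))$. On this set of data, $z\mapsto(X,\partial_tX,\bv)(t)$ is Lipschitz with values in $C^{\lambda+1,\nu}(\F_0)^2\times\R^6$, uniformly in $t$.
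\end{Theorem}

All solutions below have this regularity, locally in time. We allow $\So_0=\emptyset$, in which case Theorem \ref{T:cauchy} is classical and all terms concerning the body are to be omitted.

The main theorem of Glass, Sueur and Takahashi \cite[Theorem 5]{GST} states that, if $\partial\Omega$ and $\partial\So_0$ are analytic, then $(\tau,X)$ is analytic in time with values in $SE(3)\times C^{\lambda+1,\nu}(\F_0)$. Let $\Sigma(t)$ be the closed set of points of $\partial\F(t)$ near which $\partial\F(t)$ is not an analytic surface, and let $\Sigma_0=\Sigma(0)$. This set may be the whole boundary. Our first main result requires analyticity only where the vorticity touches the boundary. Supports are taken in $\overline{\F(t)}$.

\begin{Theorem}\label{T:direct}
Consider a solution on an open interval containing $0$ and $t_0$, and assume that
\begin{equation}\label{cond}
\supp\omega(t_0)\cap\Sigma(t_0)=\emptyset .
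\end{equation}
Then $\tau$ is analytic near $t_0$. Moreover, if $\chi_0\in C^\infty(\overline{\F_0})$ and $X(t_0,\supp\chi_0)$ does not meet $\Sigma(t_0)$, then $\chi_0X$ is analytic near $t_0$ with values in $C^{\lambda+1,\nu}(\F_0)$.
\end{Theorem}

The case $\Sigma_0=\emptyset$ is \cite[Theorem 5]{GST}. If $\omega_0$ vanishes near $\partial\F_0$, then \eqref{cond} holds at all times, and the motion of the body is analytic whatever the smooth shapes are.

Our second main result is that \eqref{cond} cannot be relaxed at any point, in any geometry. Let $\PP$ be the Leray projector in $\F_0$. Let $\Phi=(\Phi_1,\dots,\Phi_6)$ be the Kirchhoff potentials: they are harmonic in $\F_0$, with $\partial_n\Phi=0$ on $\partial\Omega$ and $\partial_n\Phi=(n,(x-x_0)\wedge n)$ on $\partial\So_0$.

\begin{Theorem}\label{T:converse}
Let $x_*\in\Sigma_0$, let $B\subset\F_0$ be an open ball with $x_*\in\partial B$, and let $\mathcal Z$ be the Fr\'echet space of $C^\infty$ vector fields on $\R^3$ supported in $\overline B$. Fix $\bv_0\in\R^6$, a unit vector $e\in\R^3$ and a point $b\in\F_0$. To $\alpha\in\mathcal Z$ associate the solution with datum
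\[
\big(\bv_0,\ \PP\alpha+\nabla(\bv_0\cdot\Phi)\big),
\]
whose initial vorticity is $\curl\alpha$. Then, for all $\alpha$ outside a meagre subset of $\mathcal Z$, neither $e\cdot x_B(t)$ nor $e\cdot X(t,b)$ is analytic in a neighborhood of $t=0$.
\end{Theorem}

If $B$ is small, the support of this vorticity meets the boundary at most at $x_*$, and the vorticity vanishes there to infinite order. The two theorems immediately give the following characterization, and also Theorem \ref{T:fluid}.

\begin{Corollary}
For an open set $\mathcal O\subset\R^3$, the following are equivalent.
\begin{enumerate}
\item[(i)] The surface $\partial\F_0\cap\mathcal O$ is analytic.
\item[(ii)] For every admissible datum with $\supp\omega_0\subset\mathcal O$, the motion of the body and each interior trajectory are analytic near $t=0$.
\item[(iii)] (When $\So_0\neq\emptyset$.) For every such datum of class $C^\infty$, the center of mass $x_B$ is analytic near $t=0$.
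\item[(iv)] There is $b\in\F_0$ whose trajectory is analytic near $t=0$ for every such datum of class $C^\infty$.
\end{enumerate}
In particular, the motion of the body is analytic for all data if and only if $\partial\Omega$ and $\partial\So_0$ are both analytic.
\end{Corollary}

\begin{Remark}
The question of a version local in space is raised, for the fluid alone, in \cite[Remark 5]{GST}. The proof in \cite{GST} estimates iterated material derivatives. We use instead an analytic differential equation in a Banach space, as in \cite{Serfati,Shnirelman}, and apply it to a truncated flow which does not slide along $\Sigma(t)$. For potential flows, the analytic dependence of the Kirchhoff potentials on the geometry is known; see for instance \cite{CM}. For planar flows with bounded vorticity, Glass and Sueur \cite{GS} obtained a Gevrey motion for a body with a Gevrey boundary. We do not address the analogue of Theorem \ref{T:converse} in Gevrey classes.
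\end{Remark}

\begin{Remark}
The proof of Theorem \ref{T:converse} uses two classical ideas: Baire's theorem applied to sequences of polynomials (see \cite{BS}), and the short-wave asymptotics of \cite{FV,LH}. Its main step recovers the deformation of the fluid along a trajectory from the response of the body to a wave packet.
\end{Remark}

Theorem \ref{T:direct} is proved in Section \ref{S:direct}. Section \ref{S:skeleton} reduces Theorem \ref{T:converse} to two propositions, which are established in Sections \ref{S:wave} and \ref{S:moments}.

\section{Proof of Theorem \ref{T:direct}}\label{S:direct}

H\"older spaces are taken on $\F_0$. We write $\nabla Y$ for the Jacobian matrix of $Y$, and $\as\{A\}=A-A^T$. For a diffeomorphism $Y$ we set $Y_*\alpha=(\nabla Y^{-T}\alpha)\circ Y^{-1}$; this operation maps gradients to gradients. Recall that the solutions of an analytic differential equation in a Banach space are analytic in time, in the initial value and in the parameters.

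\subsection{Two elliptic lemmas}

Given $Y$ close to $\Id$ in $C^{\lambda+1,\nu}$ and $x_B\in\R^3$, put $A=\nabla Y$ and, on $\partial\So_0$,
\[
K=\big(\tilde n,(Y-x_B)\wedge\tilde n\big)\in\R^6,\qquad\tilde n=(\det A)A^{-T}n .
\]

\begin{Lemma}\label{L:potential}
Let $Y$ be close to $\Id$, let $\bv\in\R^6$, and let the field $\alpha$ and the function $f$ be in $C^{\lambda,\nu}$. There is a unique $\phi\in C^{\lambda+1,\nu}$ of mean zero such that $U=A^{-T}(\alpha+\nabla\phi)$ satisfies
\begin{equation}\label{weak}
\int_{\F_0}(\det A)A^{-1}U\cdot\nabla\psi=\int_{\partial\So_0}(\bv\cdot K)\psi-\int_{\F_0}f\psi
\end{equation}
for all $\psi\in H^1(\F_0)$ of mean zero. It is linear in $(\bv,\alpha,f)$ and analytic in $(Y,x_B,\bv,\alpha,f)$.
\end{Lemma}

\begin{proof}
Consider the problem
\begin{equation}\label{neumann}
\int_{\F_0}\nabla\phi\cdot\nabla\psi=\int_{\F_0}(F\cdot\nabla\psi-f\psi)+\int_{\partial\F_0}g\psi
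\end{equation}
among functions of mean zero. By Schauder theory, its solution operator is bounded from data $(F,f,g)$ of class $C^{\lambda,\nu}$ to $C^{\lambda+1,\nu}$. The matrix $(\det A)A^{-1}A^{-T}-\Id\in C^{\lambda,\nu}$ is analytic in $Y$ and vanishes at $Y=\Id$. A Neumann series gives the result.
\end{proof}

\begin{Lemma}\label{L:inverse}
There is a bounded linear operator $\mathcal R$ with values in $C^{\lambda+1,\nu}$ such that
\[
Z=\mathcal R\big(\div Z,\ \as\{\nabla Z\},\ Z,\ Z\cdot n|_{\partial\F_0}\big)
\]
for every vector field $Z\in C^{\lambda+1,\nu}$. Its first three arguments range over $C^{\lambda,\nu}$ and the last over $C^{\lambda+1,\nu}(\partial\F_0)$.
\end{Lemma}

\begin{proof}
We sum over repeated indices and extend $n$ smoothly to $\overline{\F_0}$. Let $F^j_i=\partial_iZ_j-\partial_jZ_i+\delta_{ij}\div Z$, so that $\Delta Z_j=\div F^j$. Then
\[
\Delta(Z\cdot n)=\div(n_jF^j+2Z_j\nabla n_j)-F^j\cdot\nabla n_j-Z_j\Delta n_j .
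\]
Solving this Dirichlet problem expresses $Z\cdot n\in C^{\lambda+1,\nu}(\F_0)$ as a bounded linear function of the four arguments. The same is then true, in $C^{\lambda,\nu}(\partial\F_0)$, of
\[
\partial_nZ_j=n_i(\partial_iZ_j-\partial_jZ_i)+\partial_j(Z\cdot n)-Z_i\partial_jn_i .
\]
Finally $Z_j$ solves \eqref{neumann} with data $(F^j,0,\partial_nZ_j-F^j\cdot n)$, up to its mean, which is read from the third argument.
\end{proof}

\subsection{The truncated flow}

Fix $\beta\in C^\infty(\overline{\F_0})$ equal to $1$ near $\partial\So_0$ and to $0$ near $\partial\Omega$. Given a solution and $\chi\in C^\infty(\overline{\F_0})$, extend $u$ to $\R^3$ and define $Y(t,a)$ by
\begin{equation}\label{trunc}
\partial_tY=W:=\chi(a)u(t,Y)+(1-\chi(a))\beta(a)v(t,Y),\qquad Y(0,a)=a.
\end{equation}
By Gronwall's lemma, $Y$ is Lipschitz in time with values in $C^{\lambda+1,\nu}$. It is close to $\Id$ if $t$ is small, or if $|t|\leq1$ and the datum is small. By \eqref{bc}, it maps $\partial\Omega$ to $\partial\Omega$ and $\partial\So_0$ to $\partial\So(t)$. Hence, while it is close to $\Id$, it is a diffeomorphism of $\overline{\F_0}$ onto $\overline{\F(t)}$. It equals $X$ where $\chi=1$.

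\begin{Lemma}\label{L:weber}
Assume that $\chi=1$ near $\supp\omega_0$, and let $U=u\circ Y$. As long as $Y$ is a diffeomorphism onto $\overline{\F(t)}$,
\[
A^TU=u_0+\nabla\phi,\qquad\text{where}\quad\partial_t\phi=W\cdot U-\tfrac12|U|^2-p\circ Y,\quad\phi(0)=0.
\]
\end{Lemma}

\begin{proof}
By \eqref{euler}, $\partial_tU=-\nabla p(Y)+\nabla u(Y)(W-U)$. Therefore
\[
\partial_t(A^TU)=\nabla\big(W\cdot U-\tfrac12|U|^2-p\circ Y\big)+A^T\as\{\nabla u\}(Y)(W-U).
\]
If $\chi\equiv1$, then $W=U$ and we obtain Weber's formula. Its curl shows that $\supp\omega(t)=X(t,\supp\omega_0)$. For general $\chi$ this set equals $Y(t,\supp\omega_0)$. Since $Y$ is injective, at each point either $W=U$ or $\omega(Y)=0$, so the last term vanishes again.
\end{proof}

\subsection{An analytic differential equation}

The next proposition allows a source term $f$, which will be needed in Section~\ref{S:wave}.

\begin{Proposition}\label{P:ode}
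Assume that $\supp\chi\cap\Sigma_0=\emptyset$. There are a neighborhood $\mathcal N$ of $(\Id,x_0,\Id)$ in $C^{\lambda+1,\nu}\times\R^3\times\R^{3\times3}$ and analytic maps $\mathcal V$, $\mathcal L$ of
\[
(\by,\alpha,f)\in(\mathcal N\times\R^6)\times C^{\lambda+1,\nu}\times C^{\lambda,\nu},
\]
with values in the space of $\by$ and in $\R^6\times C^{\lambda,\nu}$ respectively, with the following property.

Consider a solution on an interval where $(Y,x_B,Q)\in\mathcal N$. Let $\hat u(t)\in C^{\lambda+1,\nu}(\F(t))$ agree with $u(t)$ near $\partial\F(t)\cup Y(t,\supp\chi)$. Put $U=\hat u\circ Y$ and $f=(\det A)(\div\hat u)\circ Y$. Assume that $f$ is continuous in time and that, for some $\phi$ and some $\alpha$ independent of time,
\begin{equation}\label{hyp}
A^TU=\alpha+\nabla\phi\ \text{ in }\F_0,\qquad
\partial_t\phi=W\cdot U-\tfrac12|U|^2-p\circ Y\ \text{ on }\partial\So_0.
\end{equation}
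Then $\by=(Y,x_B,Q,\pi)$, with $\pi=(m\ell,\mathcal Jr)+\int_{\partial\So_0}\phi K$, satisfies
\begin{equation}\label{ode}
\by'=\mathcal V(\by,\alpha,f),\qquad(\bv,U)=\mathcal L(\by,\alpha,f).
\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} Pulling back by $Y$ the conditions on $\div\hat u$ and $\hat u\cdot n$ gives \eqref{weak}. So $\phi$ is the function of Lemma \ref{L:potential}, up to a function of time. The latter plays no role below, because $\int_{\partial\So_0}K=0$ at all times.

Thus $\pi$ is an affine function of $\bv$, with coefficients analytic in $(Y,x_B,Q,\alpha,f)$. At $(\Id,x_0,\Id)$ its linear part is the positive definite matrix
\[
\mathcal M=\begin{pmatrix}m\Id&0\\0&\mathcal J_0\end{pmatrix}+\Big(\int_{\F_0}\nabla\Phi_i\cdot\nabla\Phi_j\Big)_{i,j}.
\]
For $\mathcal N$ small we can solve for $\bv$. This expresses $\bv$, $\phi$ and $U\in C^{\lambda,\nu}$ as analytic functions of $(\by,\alpha,f)$, and defines $\mathcal L$.

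{\bf 2.} We now gain one derivative on $Z=\chi U$. We have
\begin{equation}\label{gradZ}
\nabla Z=\nabla Z(\Id-A^{-1})+(U\otimes\nabla\chi)A^{-1}+\chi\,\nabla\hat u(Y).
\end{equation}
The last term has zero trace. By the curl of \eqref{hyp}, its image under $\as$ is $\chi A^{-T}\as\{\nabla\alpha\}A^{-1}$.

Let $\rho$ be the signed distance to $\partial\F_0$, with $\nabla\rho=n$. Let $\tilde\chi$ be smooth, equal to $1$ on $\supp\chi$ and to $0$ near $\Sigma_0$. On $\partial\F_0$ put $\mathfrak n=(1-\tilde\chi)n+\tilde\chi\hat n$, where
\[
\hat n=\nabla\rho(Y)\ \text{ on }\partial\Omega,\qquad
\hat n=Q\nabla\rho\big(x_0+Q^T(Y-x_B)\big)\ \text{ on }\partial\So_0 .
\]
The function $\rho$ is analytic near $\supp\tilde\chi\cap\partial\F_0$, so that $\|\tilde\chi\nabla^{k+1}\rho\|_{C^{\lambda+1,\nu}(\partial\F_0)}\leq C^{k+1}k!$. Expanding $\nabla\rho$ in Taylor series about each boundary point shows that $\mathfrak n$ is an analytic function of $(Y,x_B,Q)$ with values in the algebra $C^{\lambda+1,\nu}(\partial\F_0)$. Conditions \eqref{bc} give
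\begin{equation}\label{Zn}
Z\cdot n=Z\cdot(n-\mathfrak n)+\chi\beta\,\big(\ell+r\wedge(Y-x_B)\big)\cdot\mathfrak n .
\end{equation}

Insert \eqref{gradZ} and \eqref{Zn} in Lemma \ref{L:inverse}, with $\chi U\in C^{\lambda,\nu}$ as third argument. We get $Z=\mathcal KZ+Z_0$. Here $Z_0\in C^{\lambda+1,\nu}$ is analytic in $(\by,\alpha,f)$, while the operator $\mathcal K$ on $C^{\lambda+1,\nu}$ is analytic in $(Y,x_B,Q)$ and vanishes at $(\Id,x_0,\Id)$. For $\mathcal N$ small, $Z=(\Id-\mathcal K)^{-1}Z_0$ is therefore analytic with values in $C^{\lambda+1,\nu}$.

{\bf 3.} By \eqref{trunc}, $\partial_tY=Z+(1-\chi)\beta(\ell+r\wedge(Y-x_B))$. Also $x_B'=\ell$ and $Q'=r\wedge Q$. Finally, \eqref{newton} and \eqref{hyp} give
\[
\pi'=\int_{\partial\So_0}\Big(\phi\,\partial_tK+\big(W\cdot U-\tfrac12|U|^2\big)K\Big),
\]
where $\partial_tK$ is polynomial in $(Y,\nabla Y,x_B,W,\nabla W,\ell)$. These formulas define $\mathcal V$.
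\end{proof}

\subsection{End of the proof, and dependence on the data}

Composition on the right with $X(t_0,\cdot)$ is a bounded linear operator between the H\"older spaces concerned. We may therefore restart the solution at $t_0$ and assume $t_0=0$. Choose $\chi$ equal to $1$ near $\supp\omega_0\cup\supp\chi_0$ and to $0$ near $\Sigma_0$. By Lemma \ref{L:weber}, Proposition \ref{P:ode} applies for small times with $\hat u=u$, $\alpha=u_0$ and $f=0$. Thus $\by$ solves an autonomous analytic equation, and it is analytic in time. Since $\chi_0X=\chi_0Y$, Theorem \ref{T:direct} is proved. \qed

\begin{Lemma}\label{L:data}
Let $\mathcal E$ be a finite-dimensional space of smooth admissible data whose vorticities have compact support in $\F_0$, and let $a\in\F_0$. There is a map $\mathcal G$, analytic near $0\in\mathcal E$, such that the solution with datum $z\in\mathcal E$ satisfies
\[
\big(x_B(t),Q(t),X(t,a),\nabla X(t,a)\big)=\mathcal G(tz)
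\]
when $tz$ is small. In particular, the coefficient of $t^k$ in its Taylor series is a homogeneous polynomial of degree $k$ in $z$.
\end{Lemma}

\begin{proof}
One cutoff $\chi$ serves for all $z\in\mathcal E$, and $u_0$ and $\pi(0)$ are linear in $z$. By \eqref{ode}, the left-hand side is analytic in $(t,z)$ near $(0,0)$. By the scaling invariance of the equations, it is unchanged when $(t,z)$ is replaced by $(t/s,sz)$, $s\neq0$.
\end{proof}

\section{Skeleton of the proof of Theorem \ref{T:converse}}\label{S:skeleton}

Let $x_*\in\partial\F_0$, and let $B$, $\bv_0$, $e$, $b$ be as in the theorem. Let $o(t)$ denote one of the two functions $e\cdot x_B(t)$ and $e\cdot X(t,b)$. We assume that
\begin{equation}\label{nonmeagre}
\{\alpha\in\mathcal Z:\ o\text{ is analytic near }t=0\}\ \text{ is not meagre},
\end{equation}
and we prove that $\partial\F_0$ is analytic near $x_*$.

We write $D_\varrho=\{t\in\C:|t|<\varrho\}$. For $\alpha\in C_c^\infty(B)$, the notations $o_\alpha$, $X_\alpha$, $\tau_\alpha$ refer to the datum $(0,\PP\alpha)$, for which the body starts at rest. By Theorem \ref{T:direct}, the interior trajectories of these solutions are analytic. The goal is to show that their radius of analyticity stays bounded below as the particle approaches $x_*$.

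\subsection{A uniform radius for the observation}

Let $P$ be a homogeneous polynomial of degree $k$, with symmetric multilinear form $\check P$. For any $z_*$,
\[
\check P(z_1,\dots,z_k)=\frac1{2^kk!}\sum_{s\in\{-1,1\}^k}s_1\cdots s_k\,P\Big(z_*+\sum_js_jz_j\Big).
\]
Suppose that $|P(z_*+z)|\leq1$ for all $z$ in a normed subspace with $\|z\|\leq\varrho$. Taking $\|z_j\|=\varrho/k$ gives, on that subspace,
\begin{equation}\label{polar}
|\check P(z_1,\dots,z_k)|\leq(3/\varrho)^k\|z_1\|\cdots\|z_k\|.
\end{equation}

\begin{Lemma}\label{L:baire}
There are $k_0\geq2$ and $\eps_0,C>0$ such that, for all $\alpha\in C_c^\infty(B)$ with $\|\alpha\|_{C^{k_0}}\leq\eps_0$, the solution exists on $[-1,1]$ and $o_\alpha'$ extends holomorphically to $D_1$, with $|o_\alpha'|\leq C$.
\end{Lemma}

\begin{proof}
Let $\varrho_j\to0$ be smaller than the existence time of the solutions of Theorem \ref{T:converse} with $\|\alpha\|_{C^2}\leq j$. Let $\mathcal Z_j$ be the set of these $\alpha$ for which $o$ extends holomorphically from $(-\varrho_j,\varrho_j)$ to $D_{\varrho_j}$ with $|o|\leq j$. It is closed, by Theorem \ref{T:cauchy} and Montel's theorem. By \eqref{nonmeagre}, some $\mathcal Z_j$ contains a $C^{k_0}$ ball of $\mathcal Z$. We may take its center $\alpha_*$ in the dense subspace $C_c^\infty(B)$.

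For $(\bv,\alpha)\in\R^6\times C_c^\infty(B)$, let $P_k(\bv,\alpha)$ be the $k$-th Taylor coefficient of $o$ for the datum $(\bv,\PP\alpha+\nabla(\bv\cdot\Phi))$. It is a homogeneous polynomial, by Lemma \ref{L:data}. Cauchy's estimates and \eqref{polar}, with $z_*=(\bv_0,\alpha_*)$, give
\[
|P_k(0,\alpha)|\leq C^{k+1}\|\alpha\|_{C^{k_0}}^k .
\]
For small $\alpha$, the Taylor series of $o_\alpha$ thus converges in $D_2$, with a uniform bound. Its sum equals $o_\alpha$ on $[-1,1]$, since $o_\alpha$ is analytic there by Theorem \ref{T:direct}.
\end{proof}

The next lemma allows us to pass to limits in this estimate.

\begin{Lemma}\label{L:limit}
Let $g_\delta$, $0<\delta\leq\delta_0\leq1$, be holomorphic in $D_\varrho$. Assume that $|g_\delta|\leq C\delta^{-k}$ in $D_\varrho$ and $|g_\delta-g|\leq C\delta$ on $(-\varrho,\varrho)$. Then $g$ extends holomorphically to $D_{c\varrho}$, where $c>0$ depends only on $k$. The extension has a bound depending only on $C$, $k$ and $\delta_0$.
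\end{Lemma}

\begin{proof}
Choose $c$ so that, in each half of $D_\varrho$, the harmonic measure of the semicircle is at most $1/(2k+2)$ at the points of $D_{c\varrho}$. The two-constants theorem gives $|g_{\delta/2}-g_\delta|\leq C'\delta^{1/2}$ in $D_{c\varrho}$. Sum over $\delta=2^{-j}\delta_0$.
\end{proof}

\subsection{The background flows}

\begin{Lemma}\label{L:stir}
There are $\alpha^1,\alpha^2\in C_c^\infty(B)$ such that $\PP\alpha^1(x_*)$ and $\PP\alpha^2(x_*)$ are linearly independent and $\nabla\PP\alpha^1(x_*)\neq0$.
\end{Lemma}

\begin{proof}
Take coordinates with $x_*=0$ and $n(0)=-e_3$. Let $\vartheta\in C_c^\infty(B(e_3,1/2))$ be radial about $e_3$, with integral $1$, and let $c\in\R^3$. For small $\delta$, the field $\alpha_\delta=\vartheta(\cdot/\delta)c$ is supported in $B$. We have $(\PP\alpha_\delta)(\delta x)=\vartheta(x)c-\nabla\phi_\delta(x)$, where $\nabla\phi_\delta$ is the projection of $\vartheta c$ on the gradients in $L^2(\delta^{-1}\F_0)$.

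These gradients are bounded in $L^2$. They converge weakly to the unique solution $\nabla\phi\in L^2$ of the same Neumann problem in $\{x_3>0\}$. By local Schauder estimates, the first and second derivatives of $\phi_\delta$ at $0$ converge too. Reflection and the mean value property give
\[
\phi(x)=\frac{c\cdot(x-e_3)}{2\pi(1+|x|^2)^{3/2}}\quad\text{on }\{x_3=0\}.
\]
For $c=e_1+e_3$ we find $\nabla\phi(0)=e_1/2\pi$ and $\partial_1^2\phi(0)=3/2\pi$. For $c=e_2$ we find $\nabla\phi(0)=e_2/2\pi$. It remains to fix $\delta$ small.
\end{proof}

For $\xi\in\R^2$ put $\alpha^\xi=\xi_1\alpha^1+\xi_2\alpha^2$. Fix $\chi\in C_c^\infty(\F_0)$ equal to $1$ near $\supp\alpha^1\cup\supp\alpha^2\cup\{b\}$. Let $B'$ be the intersection of $B$ with a ball centered at $x_*$, so small that $\overline{B'}$ does not meet $\supp\chi$. The set $B'$ is convex. The deformation of the fluid by the background flow is described by
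\[
G(t,a)=\big(\nabla X_{\alpha^\xi}^T\nabla X_{\alpha^\xi}\big)^{-1}(t,a).
\]
We have $\det G=1$ and $G(0,a)=\Id$. For $a\in\overline{B'}$, we have $\partial_tG(0,a)=-2S$, where $S=\nabla\PP\alpha^\xi(a)$ is symmetric and trace-free.

\subsection{The two main propositions}

Fix $w_0\in C_c^\infty(B(0,1);\R)$ with $\int w_0^2=2$. For $a\in B'$, an orthonormal pair $(\eta,\eta^\perp)$ and small $\delta>0$, define the wave packet and its amplitude by
\begin{equation}\label{packet}
w(y)=\delta^{-3/2}w_0\Big(\frac{y-a}\delta\Big)\cos\Big(\frac{\eta\cdot y}{\delta^2}\Big)\eta^\perp,\qquad\eps=\delta^N,\quad N=2k_0+11 .
\end{equation}
Then $\|w\|_{C^k}\leq C_k\delta^{-2k-2}$, so that $\eps w\to0$ in $C^{k_0+4}$. The first proposition computes the effect of the packet on the observation.

\begin{Proposition}\label{P:wave}
There are a harmonic function $H$ on $B'$, which is not affine, and $\eps_1>0$, with the following property. For $|\xi|\leq\eps_1$ and $a\in B'$, there is a smooth matrix-valued function $h$ on $[-1,1]^2$, with $h(0,0)=\nabla^2H(a)$, such that
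\begin{equation}\label{response}
\frac{o'_{\alpha^\xi+\eps w}(T)-o'_{\alpha^\xi}(T)}{\eps^2}=\sigma(T)+O(\delta),\qquad\sigma(T):=\int_0^Th(s,T)c(s)\cdot c(s)\,ds,
\end{equation}
where
\begin{equation}\label{defc}
c(s)=\eta^\perp-\frac{G(s,a)\eta^\perp\cdot\eta}{G(s,a)\eta\cdot\eta}\,\eta .
\end{equation}
The function $h$ does not depend on $(\eta,\eta^\perp)$. The error is uniform in $(\eta,\eta^\perp)$ and in $T\in[-1,1]$, but may depend on $a$ and $\xi$.
\end{Proposition}

We know almost nothing about $h$. The second proposition eliminates it.

\begin{Proposition}\label{P:moments}
Let $\theta$ be holomorphic near $0$, with $\theta(0)=0$ and $|\theta'(0)|\geq c_0>0$. Let $\hat h$ be a smooth complex function near $0\in\R^2$, with $\hat h(0,0)\neq0$. Assume that the germs
\[
M_n(T)=\int_0^T\theta(s)^n\hat h(s,T)\,ds,\qquad n=0,1,2,\dots,
\]
extend holomorphically to $D_\varrho$, with a bound independent of $n$. Then $\theta$ extends holomorphically to $D_{\varrho'}$, with $|\theta(T)|\leq|T|/\varrho$, where $\varrho'>0$ depends only on $\varrho$ and $c_0$.
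\end{Proposition}

It is essential that the conclusion depends neither on $\hat h$ nor on the bound for the $M_n$, since we have no control of these as $a$ tends to the boundary.

\subsection{Deduction of Theorem \ref{T:converse}}

{\bf 1. Choice of a basis.} Say that a symmetric matrix is isotropic on a plane if the restriction of its quadratic form is a multiple of the Euclidean one. A nonzero trace-free symmetric matrix is isotropic on at most two planes. Indeed, the multiple must be the middle eigenvalue, and a nonzero quadratic form vanishes on at most two planes.

Choose an orthonormal basis so that neither $\nabla\PP\alpha^1(x_*)$ nor a given nonzero value of $\nabla^2H$ is isotropic on a coordinate plane. By analyticity, $\nabla^2H(a)$ has the same property for all $a$ in a dense open subset of $B'$. Shrink $B'$ and take a small closed disc $\Xi\subset\R^2$ centered at $(\xi_1,0)$, with $\xi_1>0$ small. Then for some $c_0>0$ and all $\xi\in\Xi$, $a\in B'$ and $j<k$,
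\begin{equation}\label{strain}
|\xi|\leq\eps_1,\qquad\|\alpha^\xi\|_{C^{k_0}}\leq\eps_0/2,\qquad|S_{jj}-S_{kk}+2iS_{jk}|\geq2c_0 .
\end{equation}

\medskip\noindent
{\bf 2. The moments.} Let $\xi\in\Xi$, and let $a\in B'$ belong to the dense set above. Take
\[
\eta=(\cos\varphi,\sin\varphi,0),\qquad\eta^\perp=(-\sin\varphi,\cos\varphi,0),\qquad\kappa=\exp(2i\varphi).
\]
Then $\sigma$ is a function of $(T,\kappa)$. By Lemma \ref{L:baire}, the left-hand side of \eqref{response} is holomorphic in $D_1$ and bounded by $C\delta^{-2N}$. By Lemma \ref{L:limit}, $\sigma(\cdot,\kappa)$ extends holomorphically to a disc $D_\varrho$ whose radius depends only on $N$. The extension is bounded uniformly for $|\kappa|=1$, and it is continuous in $\kappa$ by Vitali's theorem.

For small real $s$, factor the positive trigonometric polynomial
\[
G(s,a)\eta\cdot\eta=\mu\,(1-\theta/\kappa)(1-\bar\theta\kappa),\qquad\mu(s)>0,\quad|\theta(s)|<1.
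\]
Equivalently,
\begin{equation}\label{entries}
G_{11}=\mu(1-\theta)(1-\bar\theta),\quad G_{22}=\mu(1+\theta)(1+\bar\theta),\quad G_{12}=i\mu(\theta-\bar\theta).
\end{equation}
By Theorem \ref{T:direct}, $\theta$ and $\mu$ are analytic near $s=0$. Moreover $\theta(0)=0$, $\mu(0)=1$ and $\theta'(0)=\frac12(S_{11}-S_{22}+2iS_{12})$. Thus $|\theta'(0)|\geq c_0$ by \eqref{strain}.

By \eqref{defc}, $(G\eta\cdot\eta)\,c=(-(G\eta)_2,(G\eta)_1,0)$, which is linear in $\eta$. Hence $(G\eta\cdot\eta)^2\,hc\cdot c$ is a quadratic form in $\eta$, which we write $q_+\kappa+q_0+q_-\kappa^{-1}$. Here $q_-(0,0)\neq0$, because $\nabla^2H(a)$ is not isotropic on the plane considered. So
\[
\sigma(T,\kappa)=\int_0^T\frac{\kappa\,R(\kappa,s,T)}{(\kappa-\theta(s))^2}\,ds,\qquad
R=\frac{q_+\kappa^2+q_0\kappa+q_-}{\mu^2(1-\bar\theta\kappa)^2},
\]
and $R$ is holomorphic in $|\kappa|\leq1$. Let $R_0(s,T)$ and $R_1(s,T)$ be the values of $R$ and $\partial_\kappa R$ at $\kappa=\theta(s)$. The residue theorem and Fubini's theorem give, for small real $T$,
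\begin{align*}
M_n(T)&:=\frac1{2\pi i(n+1)}\oint_{|\kappa|=1}\kappa^n\sigma(T,\kappa)\,d\kappa
=\int_0^T\Big(\theta^nR_0+\frac{\theta^{n+1}}{n+1}R_1\Big)ds\\
&\phantom{:}=\int_0^T\theta(s)^n\Big(R_0(s,T)+\theta'(s)\int_s^TR_1(s',T)\,ds'\Big)ds .
\end{align*}
The last bracket equals $q_-(0,0)\neq0$ at the origin. By their definition, the $M_n$ are holomorphic and uniformly bounded in $D_\varrho$. Proposition \ref{P:moments} therefore extends $\theta$ to a disc independent of $a$ and $\xi$, with $|\theta(T)|\leq|T|/\varrho$.

\medskip\noindent
{\bf 3. The metric.} The function $\bar\theta$ extends as $\overline{\theta(\bar T)}$. By \eqref{entries} and its analogues for the other coordinate planes, $G/G_{11}$ is holomorphic and close to $\Id$ in a fixed disc. Since $\det G=1$, we have $G_{11}=\det(G/G_{11})^{-1/3}$. Hence $G(\cdot,a)$ extends holomorphically to a fixed disc $D_{\varrho_1}$, with $|G-\Id|\leq1/2$. By Theorem \ref{T:direct}, the extension agrees with $G$ on the whole real diameter. By Vitali's theorem, this holds for all $a\in B'$ and $\xi\in\Xi$.

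For real times, $G$ is bounded in $C^2(\overline{\F_0})$ if $\eps_1$ is small, by Theorem \ref{T:cauchy}. For $a,y\in B'$, apply Lemma \ref{L:limit} to
\[
\delta^{-1}\big(G(t,a+\delta(y-a))-G(t,a)\big).
\]
It shows that the derivative of $G(t,\cdot)$ at $a$ in the direction $y-a$ extends to a fixed disc with a fixed bound. Taking differences for four affinely independent points $y$, we get the same for $\nabla G(t,a)$.

\medskip\noindent
{\bf 4. The trajectories.} Write $X=X_{\alpha^\xi}$. The Christoffel symbols $\Gamma^l_{jk}$ of the metric $G^{-1}=\nabla X^T\nabla X$ are thus holomorphic in $t$ and bounded in a fixed disc, and continuous in $a$. For real times,
\[
\partial_j\partial_kX=\sum_l\Gamma^l_{jk}\,\partial_lX .
\]
Fix $a_1\in B'$. By Lemma \ref{L:data}, $X(t,a_1)$ and $\nabla X(t,a_1)$ are holomorphic and bounded in a disc independent of $\xi\in\Xi$. Integrate this linear system along the segment $[a_1,a]$. It follows that $X(\cdot,a)$ is holomorphic in a fixed disc, with a fixed bound, for all $a\in B'$ and $\xi\in\Xi$.

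\medskip\noindent
{\bf 5. An analytic chart.} The Taylor coefficients $X_k(\xi,a)$ of $X_{\alpha^\xi}(\cdot,a)$ are homogeneous polynomials in $\xi$, and they are bounded by $C^{k+1}$ on $\Xi$. By \eqref{polar}, with a larger $C$,
\[
|X_k(\xi,a)|\leq C^{k+1}|\xi|^k\qquad\text{for all }\xi\in\C^2,\ a\in B'.
\]
By Theorem \ref{T:direct}, $X_{\alpha^\xi}(1,a)=\sum_kX_k(\xi,a)$ for all real $\xi$ in a neighborhood of $0$ independent of $a$. Let $a\to x_*$. By Montel's theorem, $\xi\mapsto X_{\alpha^\xi}(1,x_*)$ is analytic near $0$. So is $\xi\mapsto\tau_{\alpha^\xi}(1)$, by Lemma \ref{L:data}. Define
\[
\Lambda(\xi)=\begin{cases}X_{\alpha^\xi}(1,x_*)&\text{if }x_*\in\partial\Omega,\\
\tau_{\alpha^\xi}(1)^{-1}X_{\alpha^\xi}(1,x_*)&\text{if }x_*\in\partial\So_0.\end{cases}
\]
This analytic map takes its values in $\partial\F_0$, and $\Lambda(0)=x_*$. By scaling, and because the body starts at rest, $\partial_j\Lambda(0)=\PP\alpha^j(x_*)$. By Lemma \ref{L:stir}, $\Lambda$ is an immersion near $0$. Hence $\partial\F_0$ is analytic near $x_*$, which proves Theorem \ref{T:converse}. \qed

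\section{Proof of Proposition \ref{P:wave}}\label{S:wave}

We replace the packet by a smooth source with the same far field, compute this source to order $\eps^2$, and insert it in \eqref{ode}. Proposition \ref{P:ode} is used with $\lambda=0$ and with the cutoff $\chi$ of Section \ref{S:skeleton}.

Put $\alpha=\alpha^\xi$. An exponent $0$ refers to the datum $(0,\PP\alpha)$, and its absence to the datum $(0,\PP(\alpha+\eps w))$. We take $\eps_1$ small, independently of $a$, so that the background solution exists on $[-2,2]$ in $C^{N+3,\nu}$ and $X^0$, $Y^0$ are close to $\Id$. For small $\delta$, the perturbed solution exists on $[-1,1]$ in $C^{3,\nu}$, and $X$, $Y$ are close to $\Id$ too. By Theorem \ref{T:cauchy},
\begin{equation}\label{lip}
\|X-X^0\|_{C^1}+|\bv-\bv^0|\leq C\eps\|w\|_{C^2}\leq C\delta^{N-6}.
\end{equation}
Let $a(t)=X^0(t,a)$. Choose $d>0$ so that, for $|t|\leq1$ and small $\delta$, the ball $B(a(t),5d)$ lies in both fluid domains and meets neither $Y(t,\supp\chi)$ nor $Y^0(t,\supp\chi)$. From now on, constants may depend on $a$, $\xi$ and $d$.

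\subsection{Replacing the packet by a source}

Let $\gamma=X_*w$, which is supported in $B(a(t),C\delta)$. Lemma \ref{L:weber}, with the cutoff identically equal to $1$, gives
\begin{equation}\label{clebsch}
u=X_*\alpha+\eps\gamma+\nabla\varphi,\qquad\partial_t\varphi+u\cdot\nabla\varphi=\tfrac12|u|^2-p .
\end{equation}
Let $E(x)=-1/(4\pi|x|)$ and
\[
\psi(t,x)=\eps\int\gamma(t,y)\cdot\nabla_y[E(x-y)]\,dy .
\]
Then $\Delta\psi=-\eps\div\gamma$ and $\eps\gamma+\nabla\psi=\eps\PP_{\R^3}\gamma$, where $\PP_{\R^3}$ is the Leray projector of the whole space. Let $\vartheta(t,x)$ be a fixed smooth function of $x-a(t)$, equal to $1$ on $B(a(t),3d)$ and supported in $B(a(t),4d)$. Define
\[
\hat u=u-\eps\gamma-\nabla(\vartheta\psi),\qquad\text{so that}\qquad\div\hat u=\Delta\big((1-\vartheta)\psi\big).
\]
This divergence is supported in the shell $3d\leq|x-a(t)|\leq4d$, and only involves the values of $\psi$ there.

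Since $X=Y$ near $\supp\alpha$, we have $X_*\alpha=Y_*\alpha$. So the first relation in \eqref{hyp} holds with $\phi=(\varphi-\vartheta\psi)\circ Y$. Near $\partial\So(t)$ we have $\vartheta=0$ and $u=\nabla\varphi$, so \eqref{clebsch} gives the second one. Therefore \eqref{ode} holds with
\begin{equation}\label{source}
f=(\det\nabla Y)\,\big[\Delta((1-\vartheta)\psi)\big]\circ Y .
\end{equation}
The background $\by^0$ solves the same equation with $f=0$, and is analytic in time. The difference $\by(0)-\by^0(0)$ is a bounded linear function of $f(0)$. By Gronwall's lemma,
\begin{equation}\label{rough}
\|\by-\by^0\|+\|U-U^0\|_{C^{0,\nu}}\leq C\sup_t\|f\|_{C^{0,\nu}}\leq C\eps\|w\|_{L^1}\leq C\eps\delta .
\end{equation}
As $u^0$ is Lipschitz, $\hat u-u^0=O(\eps\delta)$ uniformly in $B(a(t),3d)$. In this ball we thus have
\begin{equation}\label{near}
u-u^0=\eps\PP_{\R^3}\gamma+O(\eps\delta).
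\end{equation}

\subsection{The velocity of the packet}

Let $\tilde w(t)$ be the field \eqref{packet} with $\eta^\perp$ replaced by $c(t)$. We claim that
\begin{equation}\label{wkb}
\PP_{\R^3}\gamma=X^0_*\tilde w+O(\delta)\quad\text{in }L^2(\R^3).
\end{equation}
By \eqref{lip} and $\|w\|_{C^1}\leq C\delta^{-4}$, we may replace $\gamma$ by $X^0_*w$. Put
\[
g(y)=\delta^{1/2}w_0\Big(\frac{y-a}\delta\Big)\sin\Big(\frac{\eta\cdot y}{\delta^2}\Big).
\]
Since $\eta^\perp-c$ is parallel to $\eta$, the field $w-\tilde w$ is a multiple of $\nabla g$, up to $O(\delta)$ in $L^2$. So $X^0_*(w-\tilde w)$ is a gradient up to $O(\delta)$.

Since $G(t,a)c\cdot\eta=0$, we can write $G(t,a)c=\eta\wedge c'$. Then $G\tilde w=\curl(gc')+O(\delta)$ in $L^2$. Now $X^0_*\tilde w=(\nabla X^0\,G\tilde w)\circ(X^0)^{-1}$ and $X^0$ preserves volume. So $X^0_*\tilde w$ is divergence-free up to $O(\delta)$ in $L^2$. This proves \eqref{wkb}.

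\subsection{The far field of the packet}

Fix $t$ and a point $x$ of the shell. The field $y\mapsto\nabla_y[E(x-y)]$ is divergence-free in $B(a(t),3d)$. Truncating a vector potential, we obtain a divergence-free field $\zeta(t)$ which is supported in $B(a(t),2d)$, agrees with it in $B(a(t),d)$, and depends smoothly on $x$. Transport it by the background flow:
\begin{equation}\label{zeta}
\zeta\big(s,X^0(s,y)\big)=\nabla X^0(s,y)\,\nabla X^0(t,y)^{-1}\zeta\big(t,X^0(t,y)\big).
\end{equation}
Then $\partial_s\zeta+(u^0\cdot\nabla)\zeta=(\zeta\cdot\nabla)u^0$. The field $\zeta(s)$ is divergence-free, bounded in $C^{N+1}$ and supported in $B(a(s),3d)$.

In this ball $\nabla u^0$ is symmetric. Subtracting the two Euler equations and testing against $\zeta$, we find that the terms linear in $u-u^0$ cancel:
\begin{equation}\label{stress}
\frac d{ds}\int(u-u^0)\cdot\zeta=\int\nabla\zeta\,(u-u^0)\cdot(u-u^0).
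\end{equation}
In the same ball, $u^0$ and $u-\eps\gamma$ are gradients, so $\int(u-u^0)\cdot\zeta=\eps\int\gamma\cdot\zeta$. At $s=t$ this is $\psi(t,x)$. At $s=0$ it is $\eps\int w\cdot\zeta(0)$, which is $O(\eps\delta^{N+1})=O(\eps^2\delta)$ after $N+1$ integrations by parts in the direction $\eta$.

We evaluate the right-hand side of \eqref{stress} with \eqref{near} and \eqref{wkb}. The packet has size $\delta$ and $\int|w|^2=1+O(\delta)$. We obtain
\begin{equation}\label{far}
\psi(t,x)=\eps^2\int_0^t\Psi(s,t,x)c(s)\cdot c(s)\,ds+O(\eps^2\delta),
\end{equation}
where
\[
\Psi(s,t,x)=\nabla X^0(s,a)^{-1}\,\nabla\zeta(s,a(s))\,\nabla X^0(s,a)^{-T}.
\]
The same argument applies to the derivatives of $\zeta$ with respect to $x$. So \eqref{far} holds on the shell together with any fixed number of $x$-derivatives.

By \eqref{zeta}, $\Psi$ involves only derivatives of $E$ at $x-a(t)$ and derivatives of order at most two of $X^0$ at $a$. The latter are analytic in time by Theorem \ref{T:direct}. Hence $\Psi$ is smooth in $(s,t,x)$, and harmonic in $x\neq a(t)$. It does not depend on $(\eta,\eta^\perp)$, and $\Psi(0,0,x)=\nabla^2E(x-a)$.

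\subsection{The response of the observation}

By \eqref{source}, \eqref{rough} and \eqref{far}, we have in $C^{0,\nu}$
\[
f(t)=\eps^2\int_0^t\mathbf f(s,t)c(s)\cdot c(s)\,ds+O(\eps^2\delta),\qquad
\mathbf f=(\det\nabla Y^0)\big[\Delta((1-\vartheta)\Psi)\big]\circ Y^0 ,
\]
where $Y^0$ and $\vartheta$ are taken at time $t$. The matrix $\mathbf f$ is smooth in $(s,t)$ with values in $C^{0,\nu}$. In particular $f=O(\eps^2)$ and $\by(0)-\by^0(0)=O(\eps^2\delta)$.

The quantity $o'$ is $e\cdot\ell$ or $e\cdot U(b)$, so it is a bounded linear function of $\mathcal L(\by,\alpha,f)$. Linearize \eqref{ode} along $\by^0$. The quadratic errors are $O(\eps^4)$, and Duhamel's formula gives
\[
o'_{\alpha+\eps w}(T)-o'_\alpha(T)=L(T)f(T)+\int_0^TL_1(T,t)f(t)\,dt+O(\eps^2\delta).
\]
Here $L$ and $L_1$ are bounded linear forms on $C^{0,\nu}$, which are smooth in $(T,t)$ and determined by the background. This is \eqref{response}, with
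\[
h(s,T)=L(T)\mathbf f(s,T)+\int_s^TL_1(T,t)\mathbf f(s,t)\,dt .
\]

It remains to compute $h(0,0)=L(0)\mathbf f(0,0)$. At $(Y,x_B,Q)=(\Id,x_0,\Id)$ the map $\mathcal L$ is linear in $(\pi,\alpha,f)$, so we may take $\pi=0$ and $\alpha=0$. Let $f$ have mean zero and vanish near $b$, as the entries of $\mathbf f(0,0)$ do. Then $\phi=\phi_f+\bv\cdot\Phi$ up to a constant, where $\Delta\phi_f=f$ and $\partial_n\phi_f=0$. By Green's formula, $\pi=0$ means $\mathcal M\bv=\int f\Phi$. Thus $L(0)f=\int fH$, with $H$ as follows.

If $o=e\cdot x_B$, then $H=\mathbf c\cdot\Phi$ with $\mathcal M\mathbf c=(e,0)$. Suppose that $H$ is affine. Its gradient is tangent to the closed surface $\partial\Omega$, so it vanishes. The definition of $\mathcal M$ then gives $\mathbf c=(e/m,0)$. Hence $0=\partial_nH=e\cdot n/m$ on all of $\partial\So_0$, which is impossible.

If $o=e\cdot X(\cdot,b)$, then $H$ is the sum of a combination of the $\Phi_i$ and of the derivative, in the direction $e$, of the Neumann function of $\F_0$ with respect to its pole $b$. It is harmonic in $\F_0\setminus\{b\}$ and unbounded near $b$.

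In both cases $H$ is not affine on $B'$, by analytic continuation. Finally, in the sense of distributions,
\[
\mathbf f(0,0)=\nabla^2\delta_a-\Delta\big(\vartheta\,\nabla^2E(\cdot-a)\big),
\]
where $\delta_a$ is the Dirac mass at $a$. Since $H$ is harmonic near $\supp\vartheta(0,\cdot)$, we get $h(0,0)=\nabla^2H(a)$. \qed

\section{Proof of Proposition \ref{P:moments}}\label{S:moments}

After a dilation we may assume $\varrho=1$, and also $c_0\leq1$. Let $|M_n|\leq C_0$ in $D_1$. Below, $C$ denotes constants which depend only on $c_0$.

Replace $\hat h$ by its Taylor series and make the formal change of variable $y=\theta(s)$. We obtain a formal series $g(y,T)=\sum g_{jl}y^jT^l$, with $g_{00}\neq0$, such that
\begin{equation}\label{formal}
M_n(T)=\int_0^{\theta(T)}y^ng(y,T)\,dy
\end{equation}
as formal series in $T$, for every $n$.

\subsection{Convergence of the density}

Write $\theta(T)=\theta_1T\,\Theta(T)$ with $\Theta(0)=1$. Let $p_k(x)$ be the coefficient of $T^k$ in $\Theta(T)^x$. It is a polynomial of degree at most $k$. Moreover $p_0=1$, and $p_k(0)=0$ for $k\geq1$. By \eqref{formal}, the coefficient of $T^{n+1+d}$ in $M_n$ is $\theta_1^{n+1}\mu_d(n)$, where
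\[
\mu_d(x)=\sum_{j+l\leq d}g_{jl}\,\theta_1^j\,\frac{p_{d-j-l}(x+j+1)}{x+j+1}
=\sum_{j=0}^d\frac{g_{j,d-j}\,\theta_1^j}{x+j+1}+\tilde\mu_d(x),
\]
and $\tilde\mu_d$ is a polynomial of degree less than $d$. So the coefficients of $g$ are given by the residues of $\mu_d$.

The function $q_d(x)=\mu_d(x)\prod_{j=0}^d(x+j+1)$ is a polynomial of degree at most $2d$. Cauchy's estimates give $|\mu_d(n)|\leq C_0c_0^{-n-1}$. Hence
\[
|q_d(n)|\leq C_0\,c_0^{-2d-1}\frac{(3d+1)!}{(2d)!}\leq C_0C^{d+1}d!\qquad\text{for }n=0,\dots,2d.
\]
We interpolate at these nodes. At $x=-j-1$, with $0\leq j\leq d$, the sum of the moduli of the Lagrange polynomials is at most
\[
\frac{(3d+1)!}{d!}\sum_{n=0}^{2d}\frac1{n!\,(2d-n)!}=\frac{4^d(3d+1)!}{d!\,(2d)!}\leq C^{d+1}.
\]
Therefore
\[
|g_{j,d-j}|=\frac{|q_d(-j-1)|}{|\theta_1|^j\,j!\,(d-j)!}\leq C_0C^{d+1}.
\]
Thus $g$ converges in a bidisc $D_c\times D_c$, where $c\in(0,1)$ depends only on $c_0$. Identity \eqref{formal} now holds between holomorphic functions, in a neighborhood of $T=0$ independent of $n$.

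\subsection{Continuation of the endpoint}

Consider the analytic set
\[
\mathcal A=\Big\{(\kappa,T)\in D_c\times D_c:\ \int_0^\kappa y^ng(y,T)\,dy=M_n(T)\ \text{ for all }n\geq0\Big\}.
\]
It contains the germ of the graph of $\theta$. Since $g\not\equiv0$, the set $\mathcal D$ of those $T\in D_c$ for which $g(\cdot,T)\equiv0$ is discrete. We claim that, for $T\notin\mathcal D$, there is at most one $\kappa$ with $(\kappa,T)\in\mathcal A$, and that it satisfies $|\kappa|\leq|T|$.

If there were two such points, all the moments of $g(\cdot,T)$ on the segment joining them would vanish. By the Weierstrass approximation theorem, $g(\cdot,T)$ would vanish on this segment, hence identically.

Next, $M_n$ vanishes to order $n+1$ at $0$, so $|M_n(T)|\leq C_0|T|^{n+1}$ by the Schwarz lemma. For $(\kappa,T)\in\mathcal A$, the Cauchy integral over the segment $[0,\kappa]$,
\[
\int_0^\kappa\frac{g(y,T)}{x-y}\,dy=\sum_{n\geq0}\frac{M_n(T)}{x^{n+1}}\qquad(|x|\text{ large}),
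\]
therefore extends holomorphically to $\{|x|>|T|\}$. If $|\kappa|>|T|$, its jump vanishes across a part of the segment, and again $g(\cdot,T)\equiv0$. The claim is proved.

Let $\mathcal A'$ be an irreducible component of $\mathcal A$ containing the germ of the graph of $\theta$. By the claim it is a curve. The function $T$ is not constant on it, so the points with $T\notin\mathcal D$ are dense in $\mathcal A'$. Hence $|\kappa|\leq|T|$ on all of $\mathcal A'$. It follows that the projection $(\kappa,T)\mapsto T$ from $\mathcal A'$ to $D_c$ is proper.

A proper nonconstant holomorphic map from an irreducible curve to a disc is a finite branched covering of that disc (see \cite{Chirka}). By the claim, this covering has one sheet. Its inverse is bounded and holomorphic outside a discrete set, hence holomorphic in $D_c$. So $\mathcal A'$ is the graph of a holomorphic function on $D_c$, which extends $\theta$ and satisfies $|\theta(T)|\leq|T|$. \qed

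\begin{thebibliography}{99}
\bibitem{BF} N. Besse, U. Frisch, A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain, \emph{Comm. Math. Phys.} 351 (2017), 689--707.
\bibitem{BS} J. Bochnak, J. Siciak, Analytic functions in topological vector spaces, \emph{Studia Math.} 39 (1971), 77--112.
\bibitem{CM} T. Chambrion, A. Munnier, Generic controllability of 3D swimmers in a perfect fluid, \emph{SIAM J. Control Optim.} 50 (2012).
\bibitem{Chemin} J.-Y. Chemin, R\'egularit\'e de la trajectoire des particules d'un fluide parfait incompressible remplissant l'espace, \emph{J. Math. Pures Appl.} 71 (1992), 407--417.
\bibitem{Chirka} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
\bibitem{CVW} P. Constantin, V. Vicol, J. Wu, Analyticity of Lagrangian trajectories for well posed inviscid incompressible fluid models, \emph{Adv. Math.} 285 (2015), 352--393.
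\bibitem{FV} S. Friedlander, M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, \emph{Phys. Rev. Lett.} 66 (1991), 2204--2206.
\bibitem{FZ} U. Frisch, V. Zheligovsky, A very smooth ride in a rough sea, \emph{Comm. Math. Phys.} 326 (2014), 499--505.
\bibitem{Gamblin} P. Gamblin, Syst\`eme d'Euler incompressible et r\'egularit\'e microlocale analytique, \emph{Ann. Inst. Fourier} 44 (1994), 1449--1475.
\bibitem{GS} O. Glass, F. Sueur, On the motion of a rigid body in a two-dimensional irregular ideal flow, arXiv:1107.0575.
\bibitem{GST} O. Glass, F. Sueur, T. Takahashi, Smoothness of the motion of a rigid body immersed in an incompressible perfect fluid, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012), 1--51. Statements are numbered as in arXiv:1003.4172.
\bibitem{Hernandez} M. Hernandez, Mechanisms of Lagrangian analyticity in fluids, arXiv:1705.06238.
\bibitem{Kato} T. Kato, On the smoothness of trajectories in incompressible perfect fluids, \emph{Contemp. Math.} 263 (2000), 109--130.
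\bibitem{KMS} B. Khesin, G. Misio\l ek, A. Shnirelman, Geometric hydrodynamics in open problems, arXiv:2205.01143.
\bibitem{LH} A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, \emph{Phys. Fluids A} 3 (1991), 2644--2651.
\bibitem{Nadirashvili} N. Nadirashvili, On stationary solutions of two-dimensional Euler equation, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 729--745.
\bibitem{Serfati} P. Serfati, Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides, \emph{J. Math. Pures Appl.} 74 (1995), 95--104.
\bibitem{Shnirelman} A. Shnirelman, On the analyticity of particle trajectories in the ideal incompressible fluid, arXiv:1205.5837.
\bibitem{Sob} \emph{Lagrangian time-analyticity for the Euler equations in a Sobolev domain}, preprint, arXiv:2202.06113.
\end{thebibliography}

\end{document}
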